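\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{organization}{Organization of article}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
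\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Polarized cylinders in log del Pezzo surfaces]{Polarized cylinders in log del Pezzo surfaces and adjoint divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheltsov, Park and Won conjectured that a log del Pezzo surface with an anti-canonical polar cylinder has an $H$-polar cylinder for every ample divisor $H$. We determine which singularities can obstruct this. The conjecture holds for every log del Pezzo surface with no point of type $\frac1m(1,-2)$, where $m\ge7$ is odd, or $\frac1{11}(1,-3)$, and each of these types gives a counterexample. In particular, it is true in Gorenstein index at most $6$ and false in index $7$. The positive part comes from a theorem on all projective rational surfaces $S$ with rational singularities outside this list: if an ample divisor $H$ has a polar cylinder, then so does every ample divisor $H+tK_S$ with $t\ge0$.
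\end{abstract}

\maketitle

We work over an algebraically closed field of characteristic zero.

\section{Introduction}\label{1}

A \emph{cylinder} in a normal projective variety $X$ is an open subset isomorphic to $\bA^1\times Z$ for an affine variety $Z$. It is \emph{$H$-polar}, for an ample $\bQ$-divisor $H$, if its complement is the support of an effective $\bQ$-divisor $D\sim_\bQ H$. Polar cylinders detect additive group actions on affine cones:

\begin{thm}[\cite{KPZ11,KPZ13}]\label{KPZ}
Let $H$ be an ample Cartier divisor on a normal projective variety $X$. The affine cone $\Spec\bigoplus_{i\ge0}H^0(X,iH)$ carries a non-trivial $\bG_a$-action exactly when $X$ has an $H$-polar cylinder.
\end{thm}

For surfaces, one therefore wants to understand the following set.

\begin{defin}
For a normal projective rational surface $S$, let $\Amp(S)$ be the set of ample $\bQ$-divisor classes. The \emph{cylindrical ample set} $\Ampc(S)$ consists of those $H\in\Amp(S)$ for which $S$ has an $H$-polar cylinder.
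\end{defin}

A \emph{log del Pezzo surface} is a projective surface with klt singularities and ample anti-canonical divisor. Cheltsov, Park and Won predicted that on such a surface one polarization controls all the others:

\begin{conj}[\cite{CPW17}]\label{conj}
If $S$ is a log del Pezzo surface and $-K_S\in\Ampc(S)$, then $\Ampc(S)=\Amp(S)$.
\end{conj}

The case of Gorenstein index one was treated in a series of papers.

\begin{thm}[\cite{CPW17,Saw25,Saw,BV}]\label{DuVal}
Conjecture \ref{conj} holds for del Pezzo surfaces with at worst Du Val singularities.
\end{thm}

The smooth case is in \cite{CPW17} and uses \cite{KPZ11,KPZ14,CPW16a}. Sawahara treated singular surfaces of degree at least $3$ in \cite{Saw25} and of degree $2$ in \cite{Saw}, which is the starting point of the present article. Degree $1$ is the subject of the preprint \cite{BV} of Belousov and Viswanathan. These works construct cylinders for one singularity type after another, guided by the list in \cite{CPW16b} of the Du Val del Pezzo surfaces with anti-canonical polar cylinders. Our argument does not use a classification of the surfaces.

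\begin{rem}
For other surfaces, cylindrical ample sets have been studied in \cite{MW18,Che21} (smooth rational surfaces), \cite{KW25,JKP} (smooth del Pezzo surfaces of degree $2$) and \cite{KSW} (blow-ups of $\bP(1,1,m)$). See \cite{CPPZ21} for a survey.
\end{rem}

It turns out that the conjecture depends on one series of cyclic quotient singularities and one further singularity.

\begin{defin}\label{def:obs}
A singular point of a surface is \emph{obstructing} if it is of type
\[
\tfrac1m(1,-2)\quad\text{with $m\ge7$ odd},\qquad\text{or}\qquad\tfrac1{11}(1,-3).
\]
Equivalently, its minimal resolution is a chain $[2,\dots,2,3]$ of length at least $3$, or the chain $[2,2,3,2]$.
\end{defin}

Our main result is the following.

\begin{thm}\label{main(1)}
\leavevmode
\begin{enumerate}
\item Conjecture \ref{conj} holds for every log del Pezzo surface without obstructing points.
\item For each type of obstructing point there is a log del Pezzo surface $S$ of Picard number $2$ with $-K_S\in\Ampc(S)$ and $\Ampc(S)\ne\Amp(S)$, whose singular locus consists of one point of that type and one non-cyclic quotient point.
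\end{enumerate}
\end{thm}

Thus no type can be dropped from Definition \ref{def:obs}. Part (1) is a special case of a statement in which $-K_S$ need not be positive at all. It applies, for instance, to every smooth projective rational surface.

\begin{thm}\label{main(2)}
Let $S$ be a normal projective rational surface with rational singularities, none of which is obstructing. Let $H\in\Ampc(S)$ and $t\in\bQ_{\ge0}$. If $H+tK_S$ is ample, then $H+tK_S\in\Ampc(S)$.
\end{thm}

We record three consequences. The first contains Theorem \ref{DuVal}.

\begin{cor}\label{cor(1)}
Conjecture \ref{conj} holds if each singular point of $S$ has Gorenstein index at most $6$, or is a T-singularity, or is of type $\frac1m(1,1)$. It fails for a surface of Gorenstein index $7$ and degree $\frac37$ with singularities $\mathsf D_5+\frac17(1,5)$.
\end{cor}

\begin{cor}\label{cor(2)}
If $S$ is a $\bQ$-Gorenstein smoothable log del Pezzo surface with $K_S^2\ge4$, then $\Ampc(S)=\Amp(S)$.
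\end{cor}

The third is of interest when $-K_S\notin\Ampc(S)$, as for smooth del Pezzo surfaces of degree $1$ and $2$.

\begin{cor}\label{cor(3)}
Let $S$ be a log del Pezzo surface without obstructing points. Then $\Amp(S)\setminus\Ampc(S)$ is either empty or star-shaped with center $-K_S$.
\end{cor}

Here is the idea of the proof of Theorem \ref{main(2)}. Let $E$ be the section at infinity of an $H$-polar cylinder. For each $t$ we take a divisor in the class $H+tK_S$ with the largest multiplicity along $E$. Its complement contains a polar cylinder, unless it is an affine surface whose boundary is a Platonic fork. This alternative goes back to Miyanishi and Tsunoda \cite{MT84}. The new step is the study of the first value of $t$ at which a fork appears. We show that the fork is then created by a weighted blow-up, and that ampleness restricts the weights to those which produce an obstructing point.

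\begin{organization}
Section \ref{2} collects facts on surfaces, cylinders and boundaries of affine surfaces. Section \ref{3} studies affine surfaces with a Platonic boundary, and obstructing points arise there. In Section \ref{4} we construct polar cylinders for adjoint divisors and prove Theorem \ref{main(2)}. Section \ref{5} contains the proofs of Theorem \ref{main(1)} and of the corollaries.
\end{organization}

\begin{conventions}
From now on, a \emph{surface} is a normal quasi-projective rational surface with rational singularities. Divisors may have real coefficients. An \emph{$m$-curve} is a smooth rational curve of self-intersection $m$ in the smooth locus. A curve and its strict transforms often share a name.
\end{conventions}

\begin{notation}
\leavevmode
\begin{itemize}
\item $\sim_\bR$, $\equiv$: $\bR$-linear and numerical equivalence.
\item $\bF_k$: the Hirzebruch surface of degree $k$.
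\item $[b_1,\dots,b_l]$: a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_l$.
\item $\det T$: the determinant of minus the intersection matrix of $T$, with $\det\emptyset=1$.
\item $\ord_G$: the valuation of a prime divisor $G$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{2}

\subsection{Basic results}\label{2-1}

We use the following facts from \cite{Art62,Lip69}. A projective surface is $\bQ$-factorial, and on it $\equiv$ and $\sim_\bR$ agree. A normal modification of a rational singularity has rational singularities. A configuration of curves which contracts to rational singularities can be contracted projectively. In particular, this applies to any set of exceptional curves of a birational morphism between projective surfaces. By \cite{Goo69}, the complement of a non-empty affine open set in a projective surface supports an ample divisor. So it is connected and not negative definite.

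\begin{lem}\label{nef}
Let $P\not\equiv0$ be a nef divisor on a projective surface $Y$ with $P^2=0$ and $K_Y\cdot P<0$. Then $P$ is numerically a positive multiple of a fiber of a $\bP^1$-fibration $Y\to\bP^1$.
\end{lem}

\begin{proof}
We may pull back to a resolution, since the exceptional curves will be vertical. Let $\Pi\subset\Pic(Y)_\bR$ be the smallest rational subspace containing $P$. Suppose that $P\cdot\Pi\ne0$. Choose $\delta\in\Pi$ with $K_Y\cdot P<2P\cdot\delta<0$. Kronecker's theorem gives integral classes $\Gamma_i=s_iP+\delta_i$ with $s_i\to\infty$ and $\delta_i\to\delta$. We have
\[
\Gamma_i\cdot(\Gamma_i-K_Y)=s_i(2P\cdot\delta_i-K_Y\cdot P)+O(1)\longrightarrow\infty .
\]
For large $i$ the class $K_Y-\Gamma_i$ has negative degree on an ample divisor, so $\Gamma_i$ is effective by Riemann--Roch. This contradicts $P\cdot\Gamma_i=P\cdot\delta_i<0$.

So $P\cdot\Pi=0$. By the Hodge index theorem $\bR P$ is the radical of $\Pi$, hence is rational, and we may take $P$ integral. By Riemann--Roch, some $|sP|$ has a non-zero moving part $M$. Since $M\cdot P=0$ and $M^2\ge0$, the class $M$ is proportional to $P$. So $|M|$ is free and defines a fibration, whose general fiber is $K_Y$-negative.
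\end{proof}

A pseudo-effective divisor $L$ has a Zariski decomposition $L\equiv P(L)+N(L)$, and $L$ is big if and only if $P(L)^2>0$.

\begin{lem}\label{zariski}
Let $N$ be an effective divisor with negative definite support on a projective surface. If $L$ is pseudo-effective and its class is close enough to that of $N$, then $\Supp N\subset\Supp N(L)$.
\end{lem}

\begin{proof}
Let $M$ be the divisor supported on $\Supp N$ with $M\cdot C=L\cdot C$ for all components $C$ of $N$. It is close to $N$. Let $N_1$ be the part of $N(L)$ supported on $\Supp N$. Then $(M-N_1)\cdot C\ge0$ for all such $C$, so $N_1\ge M$ by negative definiteness.
\end{proof}

We also need adjunction on surfaces; see \cite[\S\S 3.3 and 4.1]{Kol13}. For a smooth curve $E$ on a surface $Z$ we have $(K_Z+E)|_E=K_E+\Diff$, where $\Diff$ is effective and supported at the singular points of $Z$. The pair $(Z,E)$ is plt at such a point $z$ if and only if the coefficient of $\Diff$ at $z$ is less than $1$. In that case the minimal resolution of $z$ is a chain $T=T_1+\dots+T_l$, and $E+T$ is a chain in which $E$ meets $T_1$. Put
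\[
n=\det T,\qquad d_i=\det(T_{i+1}+\dots+T_l),\qquad q=d_1 .
\]
We say that $z$ has \emph{invariants $(n,q)$}. The pull-back of $E$ contains $T_i$ with coefficient $d_i/n$. The number $1-\frac1n$ is both the coefficient of $\Diff$ at $z$ and the coefficient of $T_1$ in the crepant pull-back of $K_Z+E$.

\subsection{Cylinders and $\bP^1$-fibrations}\label{2-2}

Let $M$ be any divisor on a surface $X$, not necessarily projective. A cylinder $U\subset X$ is \emph{$M$-polar} if $U=X\setminus\Supp D$ for an effective $D\sim_\bR M$. If $M$ is a $\bQ$-divisor, we may choose $D\sim_\bQ M$. Indeed, for $D=M+\sum r_i\dv(f_i)$ the conditions on the $r_i$ are linear equations and strict inequalities with rational coefficients.

A cylinder in a surface has the form $U\simeq\bA^1\times C$ with $C$ open in $\bA^1$, so $\Cl(U)=0$. Hence the components of the complement of $U$ generate the class group. Varying their coefficients shows:

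\begin{lem}\label{open}
For a projective surface $S$, the set $\Ampc(S)$ is open in $\Amp(S)$.\qed
\end{lem}

We call a cylinder $U$ in a projective surface $Y$ \emph{saturated} if there is a resolution $W\to Y$, isomorphic over $U$, with the following properties: the projection of $U$ extends to a $\bP^1$-fibration of $W$, and $W\setminus U$ is the union of a section $\Sigma$ and a non-empty finite set of fibers. Any cylinder becomes saturated after removing the zeros of a suitable function $f\in\mathcal O(C)$. Replacing $D$ by $D+\varepsilon\dv(f)$ shows that this preserves polarity (cf.\ \cite[Lemma 4.1]{JKP}). So polar cylinders may always be assumed saturated.

\begin{lem}\label{fiber}
Let $W\to\bP^1$ be a $\bP^1$-fibration of a smooth projective surface. Let $B$ be a connected reduced divisor which consists of a section $\Sigma$ and vertical curves, and which contains a whole fiber $\Phi$. Let $E$ be a component of $\Phi$. Then each connected component of $B-E$ meets $E$ in one point. All but at most two of them can be contracted to smooth points, in such a way that $E$ remains smooth.
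\end{lem}

\begin{proof}
The divisor $B$ is a simple normal crossing tree, which gives the first claim. Contract $(-1)$-curves of $\Phi$ other than $E$ as long as possible. In the end $E$ is a whole fiber or a $(-1)$-curve. A $(-1)$-curve in a fiber meets at most two other components of that fiber. If it meets a section, then it has multiplicity one, and so it meets only one other component. Hence at most two connected components of $B-E$ survive.
\end{proof}

\begin{lem}\label{branch}
Let $E$ be a smooth curve on a projective surface $Y$, passing through at least three singular points of $Y$. Let $D$ be an effective divisor not containing $E$ such that $Y\setminus(E\cup\Supp D)$ is a saturated cylinder. Then one of the following holds.
\begin{enumerate}
\item There is a $\bP^1$-fibration of $Y$ whose general fiber $F$ satisfies $E\cdot F=1$, and $\Supp D$ is a non-empty union of fibers.
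\item There is a birational morphism $\rho:Y\to Y^\flat$ whose exceptional locus is a connected component $\cC$ of $\Supp D$. The set $\cC\cap E$ is a single point, which is singular on $Y$. The point $\rho(\cC)$ is smooth on $Y^\flat$, and $\rho$ maps $E$ isomorphically onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
Take $W$ and $\Sigma$ as above, and let $B\subset W$ be the complement of the cylinder. If $E=\Sigma$, then the exceptional curves of $W\to Y$ are vertical, and (1) holds.

Otherwise, by Lemma \ref{fiber}, the preimage of some singular point $z\in E$ lies in a connected component $B_z$ of $B-E$ which contracts to a smooth point. Every fiber of $W\to Y$ is connected, so it is contained in $B_z$ or disjoint from it. Hence the image $\cC$ of $B_z$ meets $E$ only at $z$ and is disjoint from the rest of $\Supp D$. It is not a point, because $z$ is singular. Contracting $B_z$ and the remaining exceptional curves of $W\to Y$ gives $Y^\flat$.
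\end{proof}

\subsection{Ruled and Platonic affine surfaces}\label{2-3}

A \emph{completion} of an affine surface $X$ is a pair $(V,B)$, where $V\supset X$ is a projective surface, smooth along $B=V\setminus X$, and $B$ has simple normal crossings. For a component $C$ of $B$ put $\beta(C)=C\cdot(B-C)$. A \emph{twig} of $B$ is a chain $C_1+\dots+C_l\subset B$ of rational curves with $\beta(C_1)\le1$ and $\beta(C_i)\le2$ for all $i$.

\begin{defin}
\leavevmode
\begin{enumerate}
\item An affine surface is \emph{ruled} if it has a completion whose boundary contains a $0$-curve $C$ with $\beta(C)=1$.
\item A \emph{Platonic pair} $(Z,E)$ consists of a projective surface $Z$ and an ample curve $E\simeq\bP^1$ with $(K_Z+E)\cdot E<0$, such that $E$ contains exactly three singular points of $Z$ and $(Z,E)$ is plt at these points. The affine surface $Z\setminus E$ is then called \emph{Platonic}.
\end{enumerate}
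\end{defin}

\begin{lem}\label{ruled}
Let $D$ be an effective divisor on a projective surface $S$ such that $X=S\setminus\Supp D$ is affine and ruled. Then $X$ contains a $D$-polar cylinder of $S$.
\end{lem}

\begin{proof}
The pencil $|C|$ is a $\bP^1$-fibration of the completion, and the horizontal part of the boundary is a section. It restricts to a regular function $f$ on $X$. For a suitable polynomial $p$, the set $\{p(f)\ne0\}\subset X$ is a cylinder. Use the divisor $D+\varepsilon\dv(p(f))$.
\end{proof}

The next two lemmas are classical in substance. They use elementary transformations \cite{Giz71} and barks of twigs \cite{Fuj82,MT84}. We prove them in the form that we need.

\begin{lem}\label{twig}
Let $(V,B)$ be a completion of $X$. If a twig of $B$ contains a curve $C_j$ with $C_j^2\ge0$, then $X$ is ruled.
\end{lem}

\begin{proof}
We blow up $C_j$ on the side away from $C_1$: at its intersection with the next component of $B$, or at a general point if there is no such component. Do this until $C_j^2=0$. If $j=1$ we are done, since $B$ cannot be a single $0$-curve. If $j>1$, blow up once more and contract $C_j$. This replaces $C_j$ by another $0$-curve and raises $C_{j-1}^2$ by one. Repeat until $C_{j-1}^2\ge0$, and use induction on $j$.
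\end{proof}

\begin{lem}\label{dichotomy}
Let $(V,B)$ be a completion of $X$. Suppose that a nef effective divisor $\Gamma$ supported in $B$ satisfies $(K_V+B)\cdot\Gamma<0$. Then $X$ is ruled or Platonic.
\end{lem}

\begin{proof}
If $\mu:(V,B)\to(V',B')$ contracts a $(-1)$-curve $C$ in a twig, then $K_V+B=\mu^*(K_{V'}+B')+(2-\beta(C))C$. So the hypothesis holds for $\mu_*\Gamma$. By this and Lemma \ref{twig}, we may assume that all curves in twigs have self-intersection at most $-2$. Then $B$ is not itself a twig, as it is not negative definite, and its maximal twigs are disjoint.

Let $\Bk$ be the divisor supported on the maximal twigs such that $K_V+B-\Bk$ has degree zero on their components. It is effective. On a maximal twig $T$, its coefficient on the curve that meets $B-T$ is $1/\det T$. Since $(K_V+B-\Bk)\cdot\Gamma<0$, some component $E$ of $B$ lying in no twig satisfies
\[
0>(K_V+B-\Bk)\cdot E=2g(E)-2+r+\sum_T\Bigl(1-\frac1{\det T}\Bigr).
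\]
Here $T$ runs over the maximal twigs meeting $E$, and $r$ counts the other points of $E\cap(B-E)$. So $E$ is rational. As $E$ lies in no twig, we have $\beta(E)\ge2$, and $\beta(E)=2$ would force $r=2$. Each term of the sum is at least $\frac12$, so $r=0$ and there are exactly three twigs. Together with $E$ they make up $B$. Contracting them gives a Platonic pair.
\end{proof}

\begin{lem}\label{ineq}
Let $(Z,E)$ be a Platonic pair whose singular points on $E$ have invariants $(n_i,q_i)$, $i=1,2,3$. Put $\chi=-(K_Z+E)\cdot E$, and let $\widetilde E$ be the strict transform of $E$ on the minimal resolution. Then $\widetilde E^2\ge-1$, and $E^2\ge q_i\chi$ for each $i$.
\end{lem}

\begin{proof}
We have $0<\chi=\sum_j\frac1{n_j}-1\le\frac1{n_i}$. Moreover $0<E^2=\widetilde E^2+\sum_j\frac{q_j}{n_j}$ and $\sum_j\frac{q_j}{n_j}\le3-\sum_j\frac1{n_j}<2$. Hence $\widetilde E^2\ge-1$, and $E^2\ge\chi+\frac{q_i-1}{n_i}\ge q_i\chi$.
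\end{proof}

\section{Canonical and anti-canonical divisors on Platonic surfaces}\label{3}

In this section we prove the following two propositions.

\begin{prop}\label{forward}
Let $X$ be a ruled affine surface, and let $G\sim_\bR K_X$ be an effective divisor. Then $X\setminus\Supp G$ is not Platonic.
\end{prop}

\begin{prop}\label{key}
If a Platonic surface $X$ contains a $(-K_X)$-polar cylinder, then $X$ has an obstructing point.
\end{prop}

\subsection{Removing a canonical divisor}

\begin{proof}[Proof of Proposition \ref{forward}]
Suppose that $X\setminus\Supp G=Z\setminus E$ for a Platonic pair $(Z,E)$. Take a completion $(V,B)$ of $X$ with a $\bP^1$-fibration such that $B$ consists of a section and vertical curves, including a whole fiber $\Phi$. After blowing up points of $B$, the birational map $\phi:V\dashrightarrow Z$ is defined near $B$, and $\phi(B)\subset E$. The fiber $\Phi$ cannot be contracted, so it contains the strict transform $E_V$ of $E$.

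By Lemma \ref{fiber} we can contract connected components of $B-E_V$ to smooth points until $E_V$ meets $B-E_V$ in at most two points. We keep the notation $(V,B)$. Now $\phi^{-1}$ contracts no curve, so $\phi$ is a morphism by Zariski's main theorem. There is a point $z\in E_V$, not on $B-E_V$, such that $\phi(z)$ is singular.

Since $K_X\sim_\bR G$, we can write $K_V+E_V+\lambda E_V\equiv R$ with $\lambda\in\bR$, where $R$ is the closure of $G$ plus a combination of components of $B-E_V$. The divisor $R$ is $\phi$-exceptional. Hence $K_Z+E\equiv-\lambda E$, and so $\lambda>0$. Numerically equivalent exceptional divisors are equal, so
\[
K_V+E_V=\phi^*(K_Z+E)+R+\lambda(\phi^*E-E_V).
\]
The last two terms are effective near $z$. Restricting to $E_V$, we see that the different of $(V,E_V)$ at $z$ is at least that of $(Z,E)$ at $\phi(z)$. The former is zero and the latter is positive, a contradiction.
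\end{proof}

\subsection{Reduction to a weighted blow-up}

In the rest of this section we prove Proposition \ref{key}.

\begin{lem}\label{reduction}
Under the hypothesis of Proposition \ref{key}, there are a Platonic pair $(Z,E)$ with $Z\setminus E$ open in $X$, an effective divisor $D$ on $Z$, a number $\lambda>0$ and a birational morphism $\phi:Z\to Z'$ with the following properties.
\begin{enumerate}
\item $-(K_Z+E)\equiv D+\lambda E$.
\item The exceptional locus of $\phi$ is an irreducible curve $G$ with $D\cdot G<0$, and $G\cap E$ is a single point $z$, singular on $Z$.
\item The point $z'=\phi(G)$ is smooth on $Z'$, and $E'=\phi(E)$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=Z\setminus E$, and assume that the cylinder is saturated in $Z$. Its complement is $E\cup\Supp D$, where $D$ is effective, does not contain $E$, and satisfies (1) for some $\lambda\in\bR$. Apply Lemma \ref{branch}. In its first case, intersecting with $F$ gives $\lambda=1$. Then $-(K_Z+E)\cdot E=D\cdot E+E^2>E^2$, contrary to Lemma \ref{ineq}. So we have $\rho:Z\to Z^\flat$ and $\cC$ as in its second case.

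Let $D_1$ be the part of $D$ supported on $\cC$, and put $E^\flat=\rho(E)$. A smooth curve on a smooth surface is a canonical pair, so $R=K_Z+E-\rho^*(K_{Z^\flat}+E^\flat)$ is effective. The divisor $K_Z+E+\lambda E+D_1$ is $\rho$-trivial, whence $D_1+R=\lambda(\rho^*E^\flat-E)$. This shows that $\lambda>0$.

Since $D\cdot D_1=D_1^2<0$, some component $G$ of $\cC$ has $D\cdot G<0$. It meets the ample curve $E$, necessarily in the point $z=\cC\cap E$. Let $\phi:Z\to Z'$ contract $G$. Then $E'\simeq\bP^1$ is ample, and $(K_{Z'}+E')\cdot E'<0$ by (1). The other two singular points on $E'$ contribute at least $\frac12$ each to the different, so $(Z',E')$ is plt at $z'$.

If $z'$ is smooth, we are done. If it is singular, then $(Z',E')$ is a Platonic pair and $Z'\setminus E'=X\setminus G$. We repeat the last paragraph for $Z'\to Z^\flat$ and $\phi_*D$. The process stops because $\rho(\cC)$ is a smooth point.
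\end{proof}

We fix these data. Let $(n,q)$ be the invariants of $z$, and define integers $m$ and $a$ by
\[
\phi^*E'=E+mG,\qquad K_Z+E=\phi^*(K_{Z'}+E')+aG .
\]
By (1) and (2) we have $0<(K_Z+E+\lambda E)\cdot G=(a-\lambda m)G^2$. By (1) and Lemma \ref{ineq} we have $\lambda E^2\le\chi\le E^2/q$. Therefore
\begin{equation}\label{am}
a<\lambda m\le m/q .
\end{equation}

\begin{lem}\label{weighted}
There are local coordinates $x,y$ at $z'$ with $E'=\{y=0\}$ in which $\phi$ is the weighted blow-up with $\ord_Gx=n$ and $\ord_Gy=m$. We have $a=n-1$ and $m=hn-q$ for an integer $h\ge2$. The surface $X$ has a point of type $\frac1m(1,-n)$.
\end{lem}

\begin{proof}
Let $\widetilde Z$ be the minimal resolution of $Z$, and let $T=T_1+\dots+T_l$ be the chain over $z$. Over a neighborhood of $z'$, the map $\widetilde Z\to Z'$ is a sequence of point blow-ups, and the total transform $\Theta$ of $E'$ is a simple normal crossing tree. The only exceptional $(-1)$-curve is $G$. It meets $T$ in one point, lying on a single component $T_j$. Put $d=d_j$, so that $G\cdot E=d/n$ on $Z$.

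Comparing differents gives $1-\frac1n=\frac{ad}n$, that is, $ad=n-1$. The multiplicity of $T_1$ in the pull-back of $E'$ is the integer $h=(q+md)/n$. Hence $qa\equiv m\pmod n$. As $0<qa<m$ by \eqref{am}, we obtain
\begin{equation}\label{mn}
m>n .
\end{equation}

We claim that $\Theta$ is a chain. Suppose that a component $C$ has at least three neighbors, and undo the blow-ups one at a time. The curve $C$ can be contracted only when it has at most two neighbors. Until $C$ is contracted, the branches at $C$ which do not contain $G$ remain unchanged, and the branch containing $E$ never disappears. So $G$ lies in a branch not containing $E$, and this branch is contracted completely before $C$. Thus $C$ lies between $E$ and $G$. The only curves of $\Theta-T$ meeting $T$ are $E$ and $G$, so $C=T_j$.

Contract the branch containing $G$. We get a smooth surface on which the total transform of $E'$ is $E+\sum m_iT_i$. Putting $m_0=1$ and $m_{l+1}=0$, we have $m_{i-1}+m_{i+1}=-T_i^2\,m_i$. So consecutive $m_i$ are coprime. This gives $m_l=1$, and then $m_j=d$. The center of $G$ lies on $T_j$ and on no other component, so $m=d\ord_G(T_j)$. The discrepancy of $G$ over this smooth surface is at least $\ord_G(T_j)$, and that of $T_j$ over $(Z',E')$ is non-negative. So $a\ge\ord_G(T_j)$, and $m\le ad=n-1$. This contradicts \eqref{mn} and proves the claim.

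Hence $j=l$, $d=1$, $a=n-1$ and $m=hn-q$. By \eqref{mn}, $h\ge2$. At every stage of the sequence the total transform of $E'$ is a chain beginning with $E$. So each center is a node of this chain or a point of its last curve. After coordinate changes of the form $x\mapsto x-cy^i$, all the blow-ups are toric. So $\phi$ is a weighted blow-up, and its weights are $a+1=n$ and $m$. The torus fixed point of $G$ outside $E$ is of type $\frac1m(1,-n)$.
\end{proof}

\subsection{Determination of the weights}

By \eqref{am} and Lemma \ref{weighted},
\begin{equation}\label{range}
\frac{n-1}\lambda<m\le hn-1 .
\end{equation}
Since $(2h-1)(n-1)-(hn-1)=(h-1)(n-2)\ge0$, it follows that
\begin{equation}\label{upper}
1/\lambda<2h-1 .
\end{equation}
We now use the ampleness of $E$ to bound $1/\lambda$ from below.

Let $\nu:V\to Z'$ be the minimal resolution, let $E_V$ be the strict transform of $E'$, and put $k=E_V^2$. Then $k=\widetilde E^2+h\ge h-1\ge1$ by Lemma \ref{ineq}. Let $T'$ and $T''$ be the chains over the two singular points of $Z'$ on $E'$, and let $A'$ and $A''$ be their components meeting $E_V$. Write $\nu^*(K_{Z'}+E')=K_V+E_V+\Delta$, where $\Delta\ge0$. By Lemma \ref{reduction} (1), every nef divisor $\gamma$ on $V$ satisfies
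\begin{equation}\label{test}
-(K_V+E_V)\cdot\gamma\ \ge\ \Delta\cdot\gamma+\lambda\,\nu^*E'\cdot\gamma\ \ge\ \lambda\,E_V\cdot\gamma .
\end{equation}

\begin{lem}\label{nocurve}
No irreducible curve $M\subset V$ has all of the following properties: $M$ is disjoint from $T'\cup T''$, is smooth at $z'$, meets $E_V$ only at $z'$, and has $M\cdot E_V\le h-1$.
\end{lem}

\begin{proof}
Put $j=M\cdot E_V$. As $jn\le(h-1)n<m$, we have $\ord_G(M)=jn$. Since $G\cdot E=1/n$, the strict transform of $\nu(M)$ on $Z$ has intersection number $j-j=0$ with $E$. But $E$ is ample.
\end{proof}

\begin{lem}\label{lower}
We have $h\ge4$ and $1/\lambda\ge2h-3$.
\end{lem}

\begin{proof}
\textbf{Step 1: a ruling of $V$.}
Since $H^1(V,\mathcal O_V)=0$, the system $|E_V|$ is free of dimension $k+1$. It defines a birational morphism $\psi$ onto a surface of degree $k$ in $\bP^{k+1}$. By the classification of surfaces of minimal degree \cite{EH87}, the image is normal, so $\psi$ is an isomorphism near $E_V$. The curves $A'$ and $A''$ map to distinct lines, and the other components of $T'\cup T''$ are contracted. As it contains lines, the image is a plane, a cone over a rational normal curve, or a smooth scroll.

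In the first two cases $\psi$ factors through $\bF_k$, with $A'$ and $A''$ mapping to fibers. For the plane, $\bF_1$ is the blow-up of $\psi(A')\cap\psi(A'')$; the map $\psi$ factors through it because $A'\cap A''=\emptyset$. In the last case $k\ge2$, and we can choose a ruling of the scroll for which at least one of the two lines is a fiber. Indeed, a smooth scroll of degree at least $3$ has at most one line which is not a fiber.

In all cases we get a $\bP^1$-fibration of $V$, with general fiber $F$, such that $E_V$ is a section and $T'\cup T''$ has at most one horizontal component. If there were none, the fiber component through $z'$ would contradict Lemma \ref{nocurve}. So, say, $T'$ is vertical and $T''$ has one horizontal component $\Xi$. It is the strict transform of the negative section of $\bF_k$ in the first two cases, and $\Xi=A''$ in the last. In particular $\Xi$ is a section. On the Hirzebruch surface we have $E_V\sim\Xi+(k-\Xi\cdot E_V)F$, and $k-\Xi\cdot E_V\ge1$. So, on $V$,
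\begin{equation}\label{eff}
E_V-F\sim\Xi+(\text{an effective vertical divisor}).
\end{equation}

\smallskip\noindent
\textbf{Step 2: a nef divisor.}
Let $T^\circ$ be the part of $T''$ strictly between $E_V$ and $\Xi$. Put $c=\det T^\circ$ and $b=-(A')^2\ge2$. Contract $A'$ and $T^\circ$, and let $E^*$ be the pull-back of the image of $E_V$. Then $E^*$ is nef, $E^*\ge E_V$ and $E^*\cdot\Xi=1/c$. Put
\[
\gamma=E^*-\tfrac1cF .
\]
This divisor has degree zero on $\Xi$ and non-negative degree on vertical curves. By \eqref{eff} it is equivalent to an effective combination of these curves, so it is nef. Adjunction gives $-(K_V+E_V)\cdot E^*=\frac1b+\frac1c$, and hence $-(K_V+E_V)\cdot\gamma=\frac1b$. Moreover
\[
E_V\cdot\gamma\ge k+\tfrac1b\quad\text{if }T^\circ\ne\emptyset,\qquad
E_V\cdot\gamma=k-1+\tfrac1b\quad\text{if }T^\circ=\emptyset .
\]
By \eqref{test}, we get $1/\lambda\ge2k+1$ in the first case and $1/\lambda\ge2k-1$ in the second. Compare this with \eqref{upper} and $k\ge h-1$. We find that $T^\circ=\emptyset$, so that $\psi(V)$ is a smooth scroll, and that
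\[
k=h-1\ge2,\qquad 1/\lambda\ge2h-3 .
\]

\smallskip\noindent
\textbf{Step 3: $h\ne3$.}
Suppose that $h=3$. Then $\psi(V)$ is a smooth quadric, and $\psi(A')$ and $\psi(A'')$ belong to different rulings. Let $(n'',q'')$ be the invariants of $\nu(T'')$. Applying \eqref{test} to $F$ gives
\[
1\ge1-\frac1{n''}+\lambda\Bigl(1+\frac{q''}{n''}\Bigr).
\]
So $n''+q''\le1/\lambda<5$ by \eqref{upper}. This forces $q''=1$, that is, $T''=A''$. The other ruling gives $T'=A'$.

Let $o=\psi(A')\cap\psi(A'')$. This point is not on $\psi(E_V)$, and $\psi$ factors through its blow-up. Consider the plane spanned by $o$ and the tangent line of $\psi(E_V)$ at $z'$. It cuts out a conic which meets $\psi(E_V)$ only at $z'$. This conic is smooth. Otherwise it would contain a line through $o$ and $z'$, whereas the two lines through $o$ miss $z'$. Its strict transform on $V$ is disjoint from $A'\cup A''$ and has intersection number $2=h-1$ with $E_V$. This contradicts Lemma \ref{nocurve}.
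\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{weighted}, $X$ has a point of type $\frac1m(1,-n)$. If $n=2$, then $q=1$, and $m=2h-1\ge7$ by Lemma \ref{lower}. Let $n\ge3$. By \eqref{range} and Lemma \ref{lower},
\[
(2h-3)(n-1)+1\le m\le hn-1 .
\]
This implies $(h-3)(n-2)\le1$. So $h=4$, $n=3$ and $m=11$.
\end{proof}

\section{Construction of cylinders for adjoint divisors}\label{4}

In this section we prove Theorem \ref{main(2)}. Let $S$ and $H$ be as in that theorem. Put $H_t=H+tK_S$, and fix $t_1>0$ such that $H_{t_1}$ is ample. We consider all real $t\in[0,t_1]$. Each such $H_t$ is ample.

\subsection{A path on the boundary of the pseudo-effective cone}

Let $U=S\setminus\Supp D$ be a saturated cylinder with $D\sim_\bQ H$ effective, and let $W\to S$ and $\Sigma$ be as in \S\ref{2-2}. Contract all exceptional curves of $W\to S$ other than $\Sigma$. We obtain a birational morphism $\pi:Y\to S$ and a $\bP^1$-fibration of $Y$ with general fiber $F$. The image $E$ of $\Sigma$ satisfies $E\cdot F=1$, and $\pi$ contracts at most the curve $E$. We identify $Y\setminus E$ with $S\setminus\pi(E)$. We have
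\[
\pi^*D=L_0+\tau_0E,
\]
where $\tau_0>0$ and $L_0$ is an effective divisor whose support is a non-empty union of fibers. Define
\[
\tau(t)=\max\{\tau\mid\pi^*H_t-\tau E\text{ is pseudo-effective}\},\qquad L_t=\pi^*H_t-\tau(t)E .
\]
For $t=0$ this agrees with the previous notation, since $L_0\cdot F=0$. The function $\tau$ is positive and concave on an open interval containing $[0,t_1]$, so it is continuous. The class $L_t$ is pseudo-effective but not big.

\begin{lem}\label{negative}
Let $t>0$, and let $\gamma\not\equiv0$ be a nef divisor on $Y$ with $L_t\cdot\gamma=0$. Then $E\cdot\gamma>0$ and $(K_Y+E)\cdot\gamma<0$.
\end{lem}

\begin{proof}
The first inequality holds because $L_t+\tau(t)E=\pi^*H_t$ is big. For some $\sigma\in\bR$ we have
\[
L_t\equiv L_0+\sigma E+t(K_Y+E).
\]
Then $0\le L_t\cdot F=\sigma-t$, so $\sigma>0$. Hence $L_0+\sigma E\ge\varepsilon\pi^*D$ is big, and has positive degree on $\gamma$.
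\end{proof}

Let $L_t\equiv P_t+N_t$ be the Zariski decomposition. By the maximality of $\tau(t)$, the curve $E$ is not a component of $N_t$. We say that $t$ is \emph{of fiber type} if $P_t\not\equiv0$, and \emph{of affine type} otherwise.

\subsection{Fiber type case}

\begin{lem}\label{fibertype}
The values of fiber type form an open subset of $[0,t_1]$ containing $0$. For each such $t$, the set $Y\setminus(E\cup\Supp N_t)$ contains an $H_t$-polar cylinder of $S$.
\end{lem}

\begin{proof}
The class $P_0$ is a positive multiple of $F$. Let $t>0$ be of fiber type. Then $P_t^2=L_t\cdot P_t=0$. By Lemmas \ref{negative} and \ref{nef}, $P_t$ is a positive multiple of the general fiber $F_t$ of a $\bP^1$-fibration, and $0<E\cdot F_t<-K_Y\cdot F_t=2$. So $E\cdot F_t=1$. This also holds for $t=0$ with $F_0=F$.

Let $\cF$ be a non-empty finite union of fibers which includes all fibers that are singular on a resolution of $Y$. It contains $\Supp N_t$, whose components are vertical and have negative square. The set $U_t=Y\setminus(E\cup\cF)$ is a cylinder. Spreading $P_t$ over the fibers in $\cF$, we represent $L_t$ by an effective divisor $L$ with support $\cF$. The divisor $\pi_*(L+\tau(t)E)$ shows that $U_t$ is $H_t$-polar.

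Since $\Cl(U_t)=0$, the components of $\cF$ span the space of classes of degree zero on $F_t$. So for $s$ near $t$, the class $\pi^*H_s-(\pi^*H_s\cdot F_t)E$ is again represented by an effective divisor with support $\cF$. It has degree zero on $F_t$, so it equals $L_s$. Thus $s$ is of fiber type.
\end{proof}

\subsection{Affine type case}

For $t$ of affine type, put
\[
D_t=\pi_*(N_t+\tau(t)E),\qquad X_t=S\setminus\Supp D_t .
\]
Then $D_t\sim_\bR H_t$ is effective and ample, so $X_t$ is affine. We have $\pi^*D_t=N_t+\tau(t)E$, because the difference is exceptional and numerically trivial. Hence $X_t=Y\setminus(E\cup\Supp N_t)$.

\begin{lem}\label{affinetype}
The surface $X_t$ is ruled or Platonic.
\end{lem}

\begin{proof}
Let $C_i$ be the components of $N_t$. Let $\Gamma=E+\sum c_iC_i$ be the divisor with $\Gamma\cdot C_i=0$ for all $i$. It is effective by negative definiteness. Also $\tau(t)\,\Gamma\cdot E=\Gamma\cdot\pi^*H_t\ge0$, so $\Gamma$ is nef. Since $t>0$ and $L_t\cdot\Gamma=0$, Lemma \ref{negative} gives $(K_Y+E)\cdot\Gamma<0$. Take a completion $(V,B)$ of $X_t$ with a morphism $\mu:V\to Y$. Then
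\[
(K_V+B)\cdot\mu^*\Gamma=\Bigl(K_Y+E+\sum C_i\Bigr)\cdot\Gamma<0,
\]
and Lemma \ref{dichotomy} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main(2)}}

Let $J\subset[0,t_1]$ be the set of $t$ of affine type for which $X_t$ is not ruled. For $t\in J$, the surface $X_t$ is Platonic by Lemma \ref{affinetype}. For $t\notin J$, Lemmas \ref{fibertype} and \ref{ruled} give an $H_t$-polar cylinder
\[
U_t\subset Y\setminus(E\cup\Supp N_t).
\]
So it suffices to show that $J$ is empty.

Suppose it is not, and put $s=\inf J$. By Lemma \ref{fibertype}, $s$ is positive and of affine type. Put $X=X_s$. By Lemma \ref{zariski}, for all $t$ near $s$ we have
\[
Y\setminus(E\cup\Supp N_t)\subset X .
\]
Since $H_s|_X\sim_\bR0$, we also have $H_t|_X\sim_\bR(t-s)K_X$.

\smallskip\noindent
\textbf{Case 1: $s\notin J$.}
Then $X$ is ruled, and there is $t\in J$ slightly larger than $s$. The divisor $G=\frac1{t-s}D_t|_X$ is effective, $G\sim_\bR K_X$, and $X\setminus\Supp G=X_t$ is Platonic. This contradicts Proposition \ref{forward}.

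\smallskip\noindent
\textbf{Case 2: $s\in J$.}
Then $X$ is Platonic. Take $t$ slightly smaller than $s$. Then $t\notin J$, and $U_t$ is a $(-K_X)$-polar cylinder in $X$. By Proposition \ref{key}, the open set $X\subset S$ has an obstructing point, contrary to the hypothesis.

\smallskip
Hence $J=\emptyset$, and $S$ has an $H_{t_1}$-polar cylinder.\qed

\section{Proof of Theorem \ref{main(1)}}\label{5}

\subsection{Surfaces without obstructing points}

Let $S$ be a log del Pezzo surface without obstructing points. It is rational and has rational singularities. Assume that $-K_S\in\Ampc(S)$, and let $H\in\Amp(S)$. By Lemma \ref{open}, $\varepsilon H-K_S\in\Ampc(S)$ for a small rational $\varepsilon>0$. Theorem \ref{main(2)} with $t=1$ gives $\varepsilon H\in\Ampc(S)$. This proves Theorem \ref{main(1)} (1).

\subsection{Counterexamples}\label{5-2}

We now realize the configuration found in Section \ref{3}. Let
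\[
(k,n,m)=(k,2,2k+1)\quad\text{with }k\ge3,\qquad\text{or}\qquad(k,n,m)=(3,3,11).
\]
In both cases $m=(k+1)n-1$. The points $\frac1m(1,-n)$ run over all obstructing types.

Let $\Xi$ be the negative section of $\bF_{k-2}$, and let $A$ be a fiber. Choose a smooth curve $E\sim\Xi+(k-1)A$ which avoids $A\cap\Xi$. Then $E^2=k$ and $E\cdot\Xi=1$. Blow up $A\cap\Xi$, with exceptional curve $C$, and then blow up $A\cap C$. The resulting surface has Picard number $4$ and contains the following chain, with the self-intersections written above the curves:
\[
\overset{-2}{A}\ \text{---}\ \overset{k}{E}\ \text{---}\ \overset{1-k}{\Xi}\ \text{---}\ \overset{-2}{C}.
\]
Contract $A$ and $\Xi+C$. We obtain a surface $Z'$ of Picard number one. The image $E'$ of $E$ passes through both singular points, whose invariants are $(2,1)$ and $(2k-3,2)$. Hence
\[
(E')^2=\frac{(2k-1)^2}{2(2k-3)},\qquad-(K_{Z'}+E')\equiv\lambda E',\quad\text{where }\lambda=\frac1{2k-1}.
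\]
The affine surface $X'=Z'\setminus E'$ is smooth, and it is ruled by Lemma \ref{twig}.

Choose a smooth point $z'$ of $Z'$ on $E'$, and local coordinates $x,y$ there with $E'=\{y=0\}$. Let $\phi:Z\to Z'$ be the weighted blow-up with weights $(n,m)$. Let $G$ be its exceptional curve, and let $E$ be the strict transform of $E'$. The point $G\cap E$ has invariants $(n,1)$. The only singular point of $Z$ outside $E$ is a point $Q\in G$ of type $\frac1m(1,-n)$. We have $G\cdot E=\frac1n$, $G^2=-\frac1{nm}$ and
\begin{equation}\label{antican}
-(K_Z+E)\equiv\lambda E+gG,\qquad g=\lambda m-(n-1).
\end{equation}
Put $e=E^2=(E')^2-\frac mn$. Then
\[
(e,g)=\Bigl(\frac2{2k-3},\frac2{2k-1}\Bigr)\ \text{ if }n=2,\qquad(e,g)=\Bigl(\frac12,\frac15\Bigr)\ \text{ if }n=3 .
\]
In particular $0<e<1$ and $g>0$.

\begin{lem}\label{ample}
The curve $E$ is ample on $Z$.
\end{lem}

\begin{proof}
Otherwise there is an irreducible curve $\Lambda$ disjoint from $E$. Its image $\Lambda'$ lies in the smooth locus of $Z'$. So $u=\Lambda'\cdot E'$ and $j=-(K_{Z'}+E')\cdot\Lambda'=\lambda u$ are positive integers. From $\Lambda\cdot E=0$ we get $\phi^*\Lambda'=\Lambda+nuG$. Therefore
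\[
K_Z\cdot\Lambda=-\frac{gu}m,\qquad\Lambda^2=\frac{u^2}{(E')^2}-\frac{nu^2}m .
\]
These numbers are $-2j/m$ and $-8j^2/m$ if $n=2$. They are $-j/11$ and $-9j^2/11$ if $n=3$. In both cases
\begin{equation}\label{contra}
\Lambda^2<K_Z\cdot\Lambda<0 .
\end{equation}

So the strict transform $\widetilde\Lambda$ on the minimal resolution is a $(-1)$-curve. Write the pull-back of $\Lambda$ as $\widetilde\Lambda+\sum c_iQ_i$, where the $Q_i$ form the chain over $Q$, and put $c=\max c_i$. This chain consists of $(-2)$-curves and one $(-3)$-curve, so $K_Z\cdot\Lambda\le-1+c$.

If $c>0$, let $i$ be the first index with $c_i=c$. Then $\widetilde\Lambda\cdot Q_i\ge2c_i-c_{i-1}-c_{i+1}>0$, where missing coefficients are zero. Hence $\Lambda^2=-1+\sum c_i\,\widetilde\Lambda\cdot Q_i\ge-1+c$, and this is also true if $c=0$. This contradicts \eqref{contra}.
\end{proof}

Let $Y\to Z$ be the ordinary blow-up of a smooth point of $Z$ on $E$, with exceptional curve $N$. On the minimal resolution of $Y$, the curve $E$ is a $(-2)$-curve which meets the three chains $[n]$, $[2]$ and $[k-1,2]$. Their determinants are $(2,2,2k-3)$ or $(3,2,3)$. So $E$ and these chains form the resolution graph of a dihedral or tetrahedral quotient singularity. Let $\pi:Y\to S$ be the contraction of $E$. The surface $S$ has Picard number $2$, and its singular points are $\pi(E)$ and $Q$. Put $N_S=\pi(N)$ and $G_S=\pi(G)$.

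\begin{lem}\label{isdP}
The divisors $N_S$ and $-K_S$ are ample, and $-K_S\in\Ampc(S)$.
\end{lem}

\begin{proof}
The surface $S\setminus N_S=Z\setminus E$ is affine by Lemma \ref{ample}, so $N_S$ is ample. Since $E^2=e-1$ on $Y$, we have
\begin{equation}\label{numbers}
N_S^2=\frac e{1-e},\qquad N_S\cdot G_S=\frac1{n(1-e)},\qquad G_S^2=\frac1{n^2(1-e)}-\frac1{nm}>0 .
\end{equation}
So $G_S$ is nef. The divisor $K_Y+E$ is the pull-back of $K_Z+E$, so \eqref{antican} gives $-K_S\equiv\lambda N_S+gG_S$. This is ample. The complement of $N_S\cup G_S$ is the ruled surface $X'$, so Lemma \ref{ruled} applies.
\end{proof}

\begin{lem}\label{nocyl}
We have $N_S\notin\Ampc(S)$.
\end{lem}

\begin{proof}
Suppose that $U=S\setminus\Supp D_S$ is a cylinder, where $D_S\equiv N_S$ is effective. It avoids the singular point $\pi(E)$, and we may assume that it is saturated in $Y$. The strict transform $D$ of $D_S$ satisfies $D\equiv N+cE$ for some $c$. Pushing forward to $Z$ shows that $c\ge0$. Apply Lemma \ref{branch} to $Y$, $E$ and $D$.

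In its first case, $0=D\cdot F=N\cdot F+c$, so $c=0$. Then $D=N$, because $N$ is a $(-1)$-curve. This is impossible, as $\Supp D$ contains a fiber.

In its second case, the connected component $\cC$ of $\Supp D$ is negative definite. So it contains a curve $M$ with $D\cdot M<0$. We have $M\ne E$. Also $M\ne N$, because $N$ meets $E$ at a smooth point of $Y$. Thus $D\cdot M=(N+cE)\cdot M\ge0$, a contradiction.
\end{proof}

Lemmas \ref{isdP} and \ref{nocyl} prove Theorem \ref{main(1)} (2).\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor(1)}]
The Gorenstein index of an obstructing point equals the order of its group, which is at least $7$. A cyclic T-singularity $\frac1{dr^2}(1,dra-1)$ has index $r<dr^2$. A point $\frac1m(1,1)$ is resolved by a single curve. So none of the points in the statement is obstructing, and Theorem \ref{main(1)} (1) applies.

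For the last assertion take $(k,n,m)=(3,2,7)$ in \S\ref{5-2}. Then $\pi(E)$ is of type $\mathsf D_5$ and $-K_S\equiv\frac15(N_S+2G_S)$. By \eqref{numbers}, $K_S^2=\frac37$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor(2)}]
The surface $S$ has T-singularities by \cite{KSB88}. By Corollary \ref{cor(1)}, it suffices to show that $-K_S\in\Ampc(S)$. Take a $\bQ$-Gorenstein smoothing $\mathcal S$ over a discrete valuation ring. For a sufficiently large and divisible $r$, the algebra $R=\bigoplus_iH^0(\mathcal S,-irK_{\mathcal S})$ is finitely generated and flat, and its special fiber is the section ring of $-rK_S$.

The geometric generic fiber of $\mathcal S$ is a smooth del Pezzo surface of degree at least $4$. So its section ring has a non-zero locally nilpotent derivation, by \cite{KPZ11}. After a finite base change, this derivation is defined on the generic fiber of $R$. Multiply it by the least integral power of a uniformizer for which it preserves $R$. Its reduction is a non-zero locally nilpotent derivation of the special fiber. Now apply Theorem \ref{KPZ}.
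\end{proof}

\begin{proof}[Proof of Corollary \ref{cor(3)}]
Let $H\in\Amp(S)\setminus\Ampc(S)$. By Theorem \ref{main(2)}, no class $H-tK_S$ with $t\in\bQ_{\ge0}$ lies in $\Ampc(S)$. By Theorem \ref{main(1)} (1), neither does $-K_S$. Up to scaling, these are all the rational points of the segment from $H$ to $-K_S$.
\end{proof}

\end{document}
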